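\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\{#1\}}

\begin{document}
\begin{frontmatter}
\title{Nonlinear Ring Waves from a Localised Source in a Two-Layer Fluid:\\ Reduction and Justification of the cKdV Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Surface and interfacial ring waves on a shear flow are studied analytically. The 2+1-dimensional cKdV-type equation used to model them is shown to reduce to the integrable cKdV equation on every ray, for any stratification and parallel current. For a two-layer Boussinesq-type system with a piecewise-constant current, we prove that this equation describes the solution of the Cauchy problem with smooth, localised, irrotational data of arbitrary shape. Its initial condition is posed at zero radius and is given explicitly. The approximation holds in Sobolev and uniform norms, on any bounded interval of the slow radial variable, and so extends beyond the breaking radius of the non-dispersive theory. The results are applied to an axisymmetric source on a current and to the 2D dam-break problem.
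\end{abstract}
\end{frontmatter}

\section{Introduction}
The cylindrical Korteweg--de Vries (cKdV) equation
\begin{equation}
A_R+\alpha AA_\xi+\beta A_{\xi\xi\xi}+\frac{A}{2R}=0 \label{ckdv}
\end{equation}
is the basic far-field model for long concentric waves \cite{Maxon,Miles,Johnson80}, and it is integrable \cite{Calogero}. For a stratified fluid over a parallel current, Khusnutdinova and Zhang \cite{KZa} formally obtained the more general equation
\begin{equation}
\mu_1A_R+\mu_2AA_\xi+\mu_3A_{\xi\xi\xi}+\mu_4\frac AR+\mu_5\frac{A_\theta}{R}=0. \label{gen}
\end{equation}
Its last term is known to be absent if there is no current or if the fluid is homogeneous \cite{Johnson90,KZa,Martin}. Otherwise the equation has been treated as 2+1-dimensional \cite{KZb,Tseluiko}. In \cite{KZb} it was solved numerically for a two-layer fluid, which revealed dispersive shock waves (DSWs). The data were taken from the linear wave equation at a chosen radius $R_0>0$. In the presence of a current they were multiplied by a model angular factor.

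The closest rigorous result is due to Hornick, Pelinovsky and Schneider \cite{HPS}. They justified (\ref{ckdv}) for radial solutions of a scalar Boussinesq equation, with the radius as the evolution variable and the data prescribed in the far field. Their equation is ill-posed in time. They also require $\partial_\xi^{-1}A\in L^2$, which fails for a source that displaces a net volume (Section 4.1).

For the Cauchy problem, even existence up to the cKdV time is an issue. If $\eps$ measures dispersion, the relevant amplitude at the source is $\eps^{1/2}$ and the relevant time is $\eps^{-1}$. In this regime the recent lifespan bounds for one-layer Boussinesq systems, which rest on Strichartz estimates, give $\eps^{-2/3}$ \cite{Melinand} (see also \cite{Pilod}).

In this paper we prove two results which, to our knowledge, are new. Theorem \ref{T1} states that $\mu_5=0$ and $\mu_4=\mu_1/2$ for all ring waves, so that (\ref{gen}) is exactly (\ref{ckdv}) on each ray. Theorem \ref{T2} justifies this equation for the Cauchy problem up to the time $T/\eps$, for any $T$. It covers both modes of a two-layer Boussinesq-type system, with a current and without symmetry of the data.

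The use of Friedlander's radiation field \cite{Friedlander} as the datum of a far-field equation goes back to John and H\"ormander \cite{John,HormanderNL}, whose non-dispersive theory stops at breaking. Formal matching of the cKdV equation to a near field was considered in \cite{Johnson80}. Our use of correctors and energy estimates follows the theory of plane waves \cite{BCL,Duchene}.

Section 2 contains the reduction of (\ref{gen}) and the two-layer model. The main theorem is proved in Section 3 and applied in Section 4, and Section 5 concludes. The coefficients are calculated in Appendix A, linear waves are estimated in Appendix B, and the energy estimates are given in Appendix C.

\section{Reduction of the cKdV-type equation}
\subsection{Modal problem and amplitude equation}
We use the non-dimensional variables of \cite{KZa,KZb}. The undisturbed fluid occupies $0<z<1$. Its density is $\rho_0(z)$, and its velocity relative to that at the bottom is $W_0(z)$, in the $x$-direction. The vertical displacement is $\eps A(\xi,R,\theta)\phi(z,\theta)$, where $\xi=rk(\theta)-st$, $R=\eps rk(\theta)$, and $s$ is the wave speed without the current. With the polar unit vectors $e_r,e_\theta$, put
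\[
p(\theta)=\nabla(rk)=ke_r+k'e_\theta,\qquad K=|p|^2,\qquad F=-s+W_0(k\cos\theta-k'\sin\theta).
\]
The modal problem is
\begin{equation}
\Big(\frac{\rho_0F^2}{K}\phi_z\Big)_z=\rho_{0z}\phi,\qquad \frac{F^2}{K}\phi_z=\phi\ \text{ at } z=1,\qquad \phi=0\ \text{ at } z=0. \label{modal}
\end{equation}
Write $\av{g}=\int_0^1\rho_0\phi_z^2g\dd z$ and $G=F(k'F+KW_0\sin\theta)$. The coefficients found in \cite{KZa} are
\begin{gather*}
\mu_1=2s\av F,\qquad \mu_2=-3\av{F^2\phi_z},\qquad \mu_3=-K\int_0^1\rho_0F^2\phi^2\dd z,\qquad \mu_5=-\frac{2k}{K}\av G,\\
\mu_4=-\frac{k(k+k'')}{K^2}\av{(k^2-3k'^2)F^2-4k'KW_0F\sin\theta-K^2W_0^2\sin^2\theta}-\frac{2k}{K}\int_0^1\rho_0\phi_z\phi_{z\theta}G\dd z .
\end{gather*}
We have $p'=(k+k'')e_\theta$. Plane waves have $k+k''=0$, while ring waves, whose fronts are curved, have $k+k''\ne0$.

\begin{theorem}\label{T1}
Let $\rho_0$ have bounded variation and let $W_0$ be bounded. Let $k\in C^2$ and $\phi\in C^1_\theta H^1_z$ solve (\ref{modal}) on an interval of $\theta$ where $k+k''\neq0$. Then
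\[
\mu_5=0,\qquad \mu_4=\tfrac12\mu_1 .
\]
Thus, if $\mu_1\ne0$, equation (\ref{gen}) is (\ref{ckdv}) with $\alpha(\theta)=\mu_2/\mu_1$ and $\beta(\theta)=\mu_3/\mu_1$.
\end{theorem}

\begin{proof}
The weak form of (\ref{modal}), which includes the conditions at density jumps, is
\[
\int_0^1\frac{\rho_0F^2}{K}\phi_zg_z\dd z=(\rho_0\phi g)_{z=1}-\int_0^1\phi g\dd\rho_0,\qquad g\in H^1,\quad g(0)=0 .
\]
Differentiate in $\theta$ with $g$ fixed, set $g=\phi$, and subtract the undifferentiated identity with $g=\phi_\theta$. This gives $\av{(F^2/K)_\theta}=0$. Since $F_\theta=-(k+k'')W_0\sin\theta$ and $K'=2k'(k+k'')$, we have $(F^2/K)_\theta=-2(k+k'')G/K^2$. Hence $\av G=0$ and $\mu_5=0$.

Differentiating $\av G=0$ gives
\[
-2\int_0^1\rho_0\phi_z\phi_{z\theta}G\dd z=\av{G_\theta}=\av{k''F^2-K(k+k'')W_0^2\sin^2\theta+KFW_0\cos\theta}.
\]
The expression in braces in $\mu_4$ equals $KF^2-4k'G-K^2W_0^2\sin^2\theta$. The terms with $W_0^2$ therefore cancel, and
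\[
\mu_4=k\cos\theta\,\av{FW_0}-k^2\av{F^2}/K .
\]
By the definition of $F$, $\mu_1/2=(k\cos\theta-k'\sin\theta)\av{FW_0}-\av{F^2}$. The two expressions coincide, because $\av G=0$ means $\sin\theta\,\av{FW_0}=-k'\av{F^2}/K$.
\end{proof}

The same proof applies under a rigid lid, with $g(1)=0$.

\subsection{Two-layer fluid}
Let the upper and lower layers have densities $\rho_1,\rho_2$ and depths $d_1=1-d$, $d_2=d$. The upper layer moves with speed $U$ relative to the lower one. We assume that
\begin{equation}
\tfrac12\le\sigma:=\rho_1/\rho_2<1,\qquad U^2<\tfrac23(1-d)(1-\sigma). \label{H}
\end{equation}
All cases computed in \cite{KZb} satisfy (\ref{H}). This condition is used only in Lemma \ref{L1}.

A ring wave of amplitude $\eps$ at $r\sim\eps^{-1}$ has amplitude $\delta=\eps^{1/2}$ at $r\sim1$. We therefore write the perturbations of the layer depths and velocities as $\delta\eta_i$ and $\delta v_i$, and set $V=(\eta_1,\eta_2,v_1,v_2)\in\mathbb R^6$. For $q\in\mathbb R^2$, define symmetric matrices $S_0$, $S_2(q)$, $J(q)$ and a quadratic map $N$ by
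\begin{gather*}
V\cdot S_0V=\rho_1(\eta_1+\eta_2)^2+(\rho_2-\rho_1)\eta_2^2+2\rho_1U\eta_1v_1\cdot e_x+\sum\rho_id_i|v_i|^2,\\
V\cdot S_2(q)V=\int_0^1\rho_0w^2\dd z,\qquad
w=\begin{cases}Uq_x\eta_2-d\,q\cdot v_2-(z-d)\,q\cdot v_1,&z>d,\\ -z\,q\cdot v_2,&z<d,\end{cases}\\
J(q)V=\Big(\frac{q\cdot v_1}{\rho_1},\frac{q\cdot v_2}{\rho_2},\frac{\eta_1q}{\rho_1},\frac{\eta_2q}{\rho_2}\Big),\qquad
N=\nabla_VH_3,\qquad H_3=\tfrac12\sum\rho_i\eta_i|v_i|^2 .
\end{gather*}
Our model is the Hamiltonian Boussinesq-type system (cf. \cite{CGK,Duchene})
\begin{equation}
V_t+J(\nabla)\big[S(\delta D)V+\delta N(V)\big]=0,\qquad V|_{t=0}=V_0,\qquad D=-i\nabla . \label{sys}
\end{equation}
Here $S(q)$ is any continuous, even, real symmetric matrix function such that, for some $c_0>0$,
\begin{equation}
c_0\le S(q)\le c_0^{-1},\qquad |S(q)-S_0+S_2(q)|\le C|q|^4 . \label{S}
\end{equation}
An example is $S=S_0-S_2(q)/(1+C_0|q|^2)$ with $C_0$ large. Note that (\ref{S}) implies $|S(q)-S_0|\le C|q|^2$.

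With $S_0$ in place of $S$, (\ref{sys}) is the two-layer shallow-water system with a free surface. The term $S_2$ accounts for the kinetic energy of the vertical motion. Positivity of $S$ removes the short-wave Kelvin--Helmholtz instability, and the limit found below is the same for every choice of $S$. We consider \emph{irrotational} fields, $\operatorname{curl}v_i=0$. This property is preserved by (\ref{sys}).

Let $M(q)=J(q)S_0$, and let $\Sigma_q$ be the range of $J(q)$, that is, the space of $V$ with $v_1,v_2\parallel q$. The following lemma, proved in Appendix A, shows that (\ref{sys}) reproduces the coefficients derived from the Euler equations.

\begin{lemma}\label{L1}
The matrix $S_0$ is positive definite. For $q\neq0$, $M(q)$ has four simple eigenvalues $\lambda_j(q)$, $-\lambda_j(-q)$ on $\Sigma_q$, where $\lambda_1>\lambda_2>0$ belong to the surface and interfacial modes. Each curve $\lambda_j=s_j$ is convex and is parametrised by $p=ke_r+k'e_\theta$, where its support function $k=k_j(\theta)>0$ is smooth and $k+k''>0$. Also $k_1/s_1<k_2/s_2$. Problem (\ref{modal}) has a solution smooth and periodic in $\theta$, and
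\[
\psi=\big(d_1\phi_{1z},\ d_2\phi_{2z},\ -F_1\phi_{1z}\,p/K,\ -F_2\phi_{2z}\,p/K\big)
\]
satisfies $M(p)\psi=s\psi$, the subscripts here referring to the layers. With $\ell=S_0\psi/(\psi\cdot S_0\psi)$,
\begin{equation}
\ell\cdot J(p)N(\psi)=\tfrac12s\alpha,\qquad \ell\cdot J(p)S_2(p)\psi=s\beta,\qquad\beta>0. \label{coef}
\end{equation}
\end{lemma}

From now on the mode index $j$ is usually omitted, and $\sum_j$ is the sum over the two modes.

\section{Nonlinear propagation of ring waves}
\subsection{Initial condition at zero radius and the main result}
The substitution $A=R^{-1/2}B$ turns (\ref{ckdv}) into an equation which can be started at $R=0$:
\begin{equation}
B_R+\alpha R^{-1/2}BB_\xi+\beta B_{\xi\xi\xi}=0,\qquad B|_{R=0}=B^0. \label{B}
\end{equation}
A hat denotes the Fourier transform, with kernel $e^{-i\kappa\xi}$ on the line and $e^{-iq\cdot x}$ in the plane. We define the real function $B^0$ by
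\begin{equation}
\hat B^0(\kappa,\theta)=e^{-i\pi/4}\Big(\frac{\kappa k^3(k+k'')}{2\pi}\Big)^{1/2}\ell(\theta)\cdot\hat V_0(\kappa p(\theta)),\qquad\kappa>0. \label{B0}
\end{equation}
Let $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Let $\Y$ be the algebra of smooth real functions $f(\xi,\theta)$, periodic in $\theta$, for which all the norms
\[
\|f\|_m=\max_{i+l\le m}\sup_\theta\|\langle\xi\rangle^{3/4}\partial_\xi^i\partial_\theta^lf\|_{L^2_\xi}
\]
are finite. A real irrotational $V_0\in\bigcap_nH^n(\mathbb R^2)$ is called \emph{admissible} if $B^0\in\Y$ for both modes. It suffices that $\hat V_0(\kappa p(\theta))$ be smooth for $\kappa\ge0$ and rapidly decreasing with its derivatives, since then $B^0$ and its derivatives are $O(\langle\xi\rangle^{-3/2})$. In particular, all irrotational Schwartz data are admissible.

\begin{lemma}\label{L2}
For $B^0\in\Y$ and any $R_*>0$, problem (\ref{B}) has a unique solution bounded in $\Y$ on $[0,R_*]$. Each $\sup_R\|B\|_m$ is bounded in terms of $R_*$ and one norm $\|B^0\|_{m'}$. For data $B^0+af$, with $f\in\Y$ and $0\le a\le1$, the derivative $\partial_aB$ is also bounded in $\Y$.
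\end{lemma}

The proof is in Appendix C. Fix a smooth cut-off $\chi$ which equals $1$ near $0$. We take its support in $[-\frac12,\frac12]$ and so small that the functions $\chi(rk_j/s_jt-1)$, $j=1,2$, have disjoint supports. A profile $f$ is placed on a ring by
\[
\PP_tf=\chi(\xi/st)\,(rk)^{-1/2}f(\xi,\theta),\qquad \xi=rk(\theta)-st .
\]

\begin{theorem}\label{T2}
Assume (\ref{H}) and (\ref{S}). Let $V_0$ be admissible, let $T>0$ be arbitrary and let $n\ge5$. For all sufficiently small $\eps$, problem (\ref{sys}) has a unique smooth solution on $0\le t\le T/\eps$. Let
\[
V_{\rm app}(t)=\sum_j\PP_t\big(B|_{R=\eps st}\,\psi\big),
\]
where $B$ solves (\ref{B}), (\ref{B0}). Then, for $1\le t\le T/\eps$,
\begin{equation}
\|V-V_{\rm app}\|_{H^n}\le Ct^{-1/2},\qquad t^{1/2}\|V-V_{\rm app}\|_{L^\infty}\le Ct^{-1/4}+o(1). \label{main}
\end{equation}
Here $C$ is independent of $t$ and $\eps$, and $o(1)\to0$ as $\eps\to0$, uniformly in $t$.
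\end{theorem}

The wave itself has size $1$ in $H^n$ and $t^{-1/2}$ in $L^\infty$, so both bounds are on relative errors. In particular, on each ring the physical perturbation is
\[
\delta V=\eps A(\xi,R,\theta)\,\psi(\theta)+o(\eps),
\]
uniformly for all $\theta$, bounded $\xi$, and $R$ in compact subsets of $(0,\infty)$. Here one may take either $R=\eps st$ or $R=\eps rk$, since they differ by $\eps\xi$. The rest of this section proves the theorem.

\subsection{Approximate solution}
We replace $\PP_tf$ by an exact superposition of plane waves. Each $q\ne0$ can be written as $q=\kappa p(\theta)$ in two ways, one for each sign of $\kappa$. Define the real function $\E_tf$ by
\begin{equation}
\widehat{\E_tf}(q)=\sum_{\kappa p(\theta)=q}e^{\frac{i\pi}4\operatorname{sgn}\kappa}\Big(\frac{2\pi}{|\kappa|k^3(k+k'')}\Big)^{1/2}e^{-i\kappa st}\hat f(\kappa,\theta). \label{E}
\end{equation}
Since $\mathrm dq=|\kappa|k(k+k'')\dd\kappa\dd\theta$, we have
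\begin{equation}
\|\E_tf\|_{H^n}\le C\sup_\theta\|f\|_{H^n_\xi},\qquad\partial_t\E_tf=-s\E_tf_\xi,\qquad\nabla\E_tf=\E_t(pf_\xi). \label{rules}
\end{equation}
If $f$ takes values in $\Sigma_{p(\theta)}$, then $\E_tf$ is irrotational. Expanding $\hat V_0(q)$ in the four $S_0$-orthogonal eigenvectors of Lemma \ref{L1} shows that the linear non-dispersive solution is
\begin{equation}
V^L(t):=e^{-tM(\nabla)}V_0=\sum_j\E_t(B^0\psi). \label{lin}
\end{equation}
The next lemma is proved in Appendix B.

\begin{lemma}\label{L3}
Let $f,g\in\Y$, $n\geq0$ and $t\ge1$. Then
\begin{gather}
\|\E_tf-\PP_tf\|_{H^n}\le Ct^{-1/2},\qquad\|\E_tf-\PP_tf\|_{W^{n,\infty}}\le Ct^{-3/4},\qquad\|\E_tf\|_{W^{n,\infty}}\le Ct^{-1/2}, \label{far}\\
\big\|\nabla\big[\E_tf\,\E_tg-(st)^{-1/2}\E_t(fg)\big]\big\|_{H^n}\le Ct^{-5/4},\qquad\|\E^1_tf\,\E^2_tg\|_{H^n}\le Ct^{-5/4}, \label{prod}
\end{gather}
where the superscripts label the modes. For some $m=m(n)$, the constants are multiples of $\|f\|_m$ in (\ref{far}) and of $\|f\|_m\|g\|_m$ in (\ref{prod}).
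\end{lemma}

Because $s$ is a simple eigenvalue, (\ref{coef}) allows us to find smooth $c_1(\theta),c_2(\theta)\in\Sigma_p$ with
\[
(M(p)-s)c_1=\tfrac12s\alpha\psi-J(p)N(\psi),\qquad(M(p)-s)c_2=s\beta\psi-J(p)S_2(p)\psi .
\]
With $B$ evaluated at $R=\eps st$, we set
\[
Z=Z_0+Z_1,\qquad Z_0=\sum_j\E_t(B\psi),\qquad Z_1=\sum_j\E_tz_1,\qquad z_1=\delta(st)^{-1/2}B^2c_1+\eps B_{\xi\xi}c_2 .
\]
Let $\operatorname{Res}Z$ be the left-hand side of (\ref{sys}) evaluated on $Z$. By (\ref{B}),
\[
\partial_tB=-\tfrac12s\alpha\,\delta(st)^{-1/2}(B^2)_\xi-\eps s\beta B_{\xi\xi\xi}.
\]
Together with (\ref{rules}) and the equations for $c_1,c_2$, this gives the identity
\begin{align*}
\operatorname{Res}Z={}&\delta J(\nabla)\Big[N(Z_0)-\sum_j(st)^{-1/2}\E_t\big(B^2N(\psi)\big)\Big]+\delta J(\nabla)\big[N(Z)-N(Z_0)\big]+\sum_j\E_t\partial_tz_1\\
&+J(\nabla)\big[S(\delta D)-S_0+\eps S_2(D)\big]Z_0+J(\nabla)\big[S(\delta D)-S_0\big]Z_1 .
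\end{align*}

Let $1\le t\le T/\eps$, so that $\delta\le(T/t)^{1/2}$. Then $z_1$ and $\partial_tB$ are $O(\delta t^{-1/2})$ in $\Y$. The first term is $O(\delta t^{-5/4})$ in $H^n$ by (\ref{prod}). By (\ref{far}), (\ref{rules}) and (\ref{S}), the other four are $O(\eps t^{-1})$, $O(\delta t^{-3/2})$, $O(\eps^2)$ and $O(\eps\delta t^{-1/2})$, and each of these is $O(\delta t^{-3/2})$. Thus
\begin{equation}
\|Z\|_{H^n}\le L,\qquad\|Z\|_{W^{n+1,\infty}}\le Lt^{-1/2},\qquad\|\operatorname{Res}Z\|_{H^n}\le L\delta t^{-5/4}. \label{res}
\end{equation}
The constant $L$ depends on the data only through a bound for one norm $\|B^0\|_{m'}$.

\subsection{Matching with the near field}
The following stability statement is proved in Appendix C.

\begin{lemma}\label{L4}
Given $L$, $T$ and $n\ge5$, there is $\Lambda\geq1$ such that the following holds for small $\eps$. Let $t_1\ge1$, let $Z$ satisfy the first two bounds in (\ref{res}) on $[t_1,T/\eps]$, and let $V$ be a smooth solution up to $t_1$. If
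\[
\Xi:=\|(V-Z)(t_1)\|_{H^n}+\int_{t_1}^{T/\eps}\|\operatorname{Res}Z\|_{H^n}\dd t\le\frac{\delta}{2\Lambda},
\]
then $V$ extends to $T/\eps$, and $\|V-Z\|_{H^n}\le\Lambda\Xi$ on $[t_1,T/\eps]$.
\end{lemma}

For our $Z$ we only know that $\Xi=O(\delta)$, which is not enough when $T$ is large. We gain a small factor by absorbing the nonlinear effects of the near field into the datum of (\ref{B}).

Fix $\omega\in(0,1)$ and put $t_1=\omega^{-4}$. For small $\eps$, the solution $V$ exists on $[0,t_1]$ and is bounded there in every Sobolev norm, uniformly in $\eps$ (Appendix C). Applying Duhamel's formula twice gives, in $H^n$ and for $t\le t_1$,
\begin{equation}
V(t)=V^L(t)-\delta\int_0^te^{-(t-t')M(\nabla)}J(\nabla)N(V^L(t'))\dd t'+O_\omega(\eps). \label{near}
\end{equation}
For $f_1,f_2\in\Y$, let $B^f$ solve (\ref{B}) with data $B^0+\delta f$, and let $Z^f$ be the corresponding approximate solution. Integrating (\ref{B}) gives, in every $H^m_\xi$ and for $t\le t_1$,
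\[
B^f|_{R=\eps st}=B^0+\delta\big(f-2\alpha(st)^{1/2}B^0B^0_\xi\big)+O_{\omega,f}(\eps).
\]
Hence, by (\ref{lin}) and (\ref{near}),
\[
(V-Z^f)(t_1)=\delta\Big[\Phi-\sum_j\E_{t_1}(f\psi)\Big]+O_{\omega,f}(\eps),
\]
where $\Phi\in H^n$ is real, irrotational, and independent of $\eps$ and $f$.

Choose a real irrotational $\tilde\Phi$ whose Fourier transform lies in $C_c^\infty(\mathbb R^2\setminus0)$, with $\|\Phi-\tilde\Phi\|_{H^n}\le\omega$. Define $f_1,f_2$ by (\ref{B0}), with $e^{t_1M(\nabla)}\tilde\Phi$ in place of $V_0$. Then $f_j\in\Y$, and $\sum_j\E_{t_1}(f\psi)=\tilde\Phi$ by (\ref{lin}).

For $\eps<\eps_0(\omega)$ we have $\delta\|f\|_{m'}\le1$. So $Z^f$ satisfies (\ref{res}) with a constant $L$ \emph{independent of $\omega$}, and $\Lambda$ is independent of $\omega$ too. Since $\int_{t_1}^\infty t^{-5/4}\dd t=4\omega$, we get $\Xi\le(2+4L)\omega\delta$ after decreasing $\eps_0(\omega)$. Lemma \ref{L4} therefore applies for every sufficiently small $\omega$. It shows that $V$ exists up to $T/\eps$ and that
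\begin{equation}
\|V-Z^f\|_{H^n}\le\Lambda(2+4L)\,\omega\delta,\qquad t_1\le t\le T/\eps. \label{small}
\end{equation}

It remains to remove $f$. By Lemma \ref{L2}, $B^f-B=O_\omega(\delta)$ in $\Y$. Hence $Z^f-Z_0$ is $O_\omega(\delta)$ in $H^n$ and, by (\ref{far}), $O_\omega(\delta t^{-1/2})$ in $L^\infty$. On $[0,t_1]$ we have $V-Z_0=O_\omega(\delta)$ by the two expansions above. Fixing one value of $\omega$, we obtain
\begin{equation}
\sup_{0\le t\le T/\eps}\|V-Z_0\|_{H^n}\le C\eps^{1/2}. \label{unif}
\end{equation}
Next, (\ref{small}), Sobolev's inequality and $\delta t^{1/2}\le T^{1/2}$ give
\[
\sup_{1\le t\le T/\eps}t^{1/2}\|V-Z_0\|_{L^\infty}\le C\omega+C_\omega\delta ,
\]
with $C$ independent of $\omega$. The left-hand side does not depend on $\omega$, so it tends to zero with $\eps$. Replacing $Z_0$ by $V_{\rm app}$ with the help of (\ref{far}) yields (\ref{main}). \qed

\section{Particular ring waves}
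\subsection{A localised initial condition}
Let $U=0$, and let one mode be released from rest with the displacement $\delta Q\nu^3(\nu^2+r^2)^{-3/2}$. This is the shape used in \cite{KZb}. Then $\ell\cdot\hat V_0=\pi Q\nu^2e^{-\nu\kappa}$, the data are admissible, and
\[
B^0=2^{-3/2}Q\nu^2\operatorname{Re}\big[e^{-i\pi/4}(\nu-i\xi)^{-3/2}\big].
\]
No matching radius has to be chosen.

More generally, suppose that $\int\ell\cdot V_0\dd x\ne0$. Then $|\hat B^0|$ is of exact order $|\kappa|^{1/2}$ near $\kappa=0$. By (\ref{B}), $\hat B=e^{i\beta\kappa^3R}\hat B^0+O(\kappa)$. So $\partial_\xi^{-1}A\notin L^2$ for every $R$, and these waves lie outside the class treated in \cite{HPS}.

\subsection{Ring waves on a shear flow}
Equation (\ref{B}) conserves $\int B^2\dd\xi=R\int A^2\dd\xi$ on each ray. Thus, at this order, the current transfers no energy between directions.

Consider an axisymmetric displacement $V_0=g(r)V_*$, with a constant vector $V_*=(\eta_1^*,\eta_2^*,0,0)$. Define $b^0$ by $\hat b^0=e^{-i\pi/4}(\kappa/2\pi)^{1/2}\hat g(\kappa)$ for $\kappa>0$, where $\hat g$ is the planar transform. Rescaling (\ref{B}) and (\ref{B0}) gives
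\begin{gather*}
A=\frac{\Gamma(\theta)}{R^{1/2}}\,b\Big(\frac{\xi}{K^{1/2}},\frac{\beta R}{K^{3/2}}\Big),\qquad\Gamma=\frac{(k^3(k+k''))^{1/2}}{K^{3/4}}\,\ell\cdot V_*,\\
b_\tau+\mathrm{Ur}\,\tau^{-1/2}bb_y+b_{yyy}=0,\qquad b(y,0)=b^0(y),\qquad\mathrm{Ur}(\theta)=\alpha\Gamma K^{1/4}\beta^{-1/2}.
\end{gather*}
Apart from explicit scalings, the mode, the current and the direction enter only through the Ursell-type number $\mathrm{Ur}$. The factor $\Gamma$ takes the place of the model angular factor of \cite{KZb}.

\subsection{A 2D dam-break problem}
Without dispersion, (\ref{B}) has the characteristics $\xi=\xi_0+2R^{1/2}\alpha B^0(\xi_0)$. The wave steepens where $\alpha B^0_\xi<0$, and it breaks at $R_b=(2\max(-\alpha B^0_\xi))^{-2}$. Since $T$ is arbitrary, Theorem \ref{T2} holds beyond $R_b$.

\begin{proposition}
Let $g$ be the indicator of a disc, convolved with a radial Gaussian. Then $b^0_y$ changes sign exactly twice, in the order $-,+,-$. Hence there are two steepening zones, at the front and the rear, if $\mathrm{Ur}>0$. There is one, in the middle, if $\mathrm{Ur}<0$.
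\end{proposition}

\begin{proof}
Scale the radius to $1$. The projection of the disc on a line is $2(1-u^2)^{1/2}$, and $e^{-i\pi/4}\kappa^{1/2}$ is the symbol of $h\mapsto-\pi^{-1/2}\int_y^\infty h'(u)(u-y)^{-1/2}\dd u$. So $b^0$ is a positive multiple of a Gaussian convolved with
\[
b_*(y)=\int_{\max(y,-1)}^1\frac{u\dd u}{\sqrt{(1-u^2)(u-y)}}\quad(y<1),\qquad b_*=0\quad(y>1).
\]
For $y<-1$, integration by parts gives $b_*=-\frac12\int_{-1}^1(1-u^2)^{1/2}(u-y)^{-3/2}\dd u$, which is negative and decreasing. For $|y|<1$, the substitution $u=y+(1-y)\tau$ gives
\[
b_*=\int_0^1\frac{u}{\sqrt{1+u}}\,\frac{\mathrm d\tau}{\sqrt{\tau(1-\tau)}},
\]
which increases with $y$ to $\pi/\sqrt2$. At $y=1$ the function drops to zero.

Truncate $b_*$ from below near its logarithmic singularity at $y=-1$. The derivative is then a finite measure with signs $-,+,-$. Neither convolution with a Gaussian \cite{Karlin} nor passage to a pointwise limit increases the number of sign changes. So $b^0_y$ has at most two. Finally, $b^0$ is negative for large negative $y$, has zero mean, and vanishes at $\pm\infty$. This forces the pattern $-,+,-$.
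\end{proof}

The dam-break computations of \cite{KZb} used a different smoothing, and had $\mathrm{Ur}>0$ for the surface mode and $\mathrm{Ur}<0$ for the interfacial mode. They showed two surface DSWs, at the front and the rear, and one interfacial DSW in the middle. This agrees with the proposition, which also shows that the counts are exchanged when $\alpha$ or the displacement changes sign. The proposition counts steepening zones; we do not prove that each develops into a DSW.

\section{Conclusion}
For ring waves, the 2+1-dimensional cKdV-type equation is a family of uncoupled integrable cKdV equations. In a two-layer fluid with a current, these equations and the explicit data (\ref{B0}) describe the waves from a general localised source up to any time $T/\eps$. At times of order $1/\eps$ the relative error is $O(\eps^{1/2})$ in Sobolev norms and tends to zero in the uniform norm.

The justification is relative to the Boussinesq-type systems (\ref{sys}), not to the Euler equations. No rate is obtained for the term $o(1)$ in (\ref{main}). Strong currents, for which a wavefront may become singular or fail to surround the source \cite{Tseluiko}, are not covered by Theorem \ref{T2}.

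\appendix
\section{Modes and coefficients}
We prove Lemma \ref{L1}. The matrix $S_0$ is positive by (\ref{H}), because
\[
V\cdot S_0V=\rho_1d_1|v_1+U\eta_1e_x/d_1|^2+\rho_2d_2|v_2|^2+\rho_2(\eta_2+\sigma\eta_1)^2+\rho_1(1-\sigma-U^2/d_1)\eta_1^2 .
\]
Put $v_i=a_iq$, $K=|q|^2$, $F_1=Uq_x-\lambda$ and $F_2=-\lambda$. The equation $M(q)V=\lambda V$ becomes
\begin{equation}
F_i\eta_i+d_iKa_i=0,\qquad F_1a_1+\eta_1+\eta_2=0,\qquad F_2a_2+\sigma\eta_1+\eta_2=0. \label{eig}
\end{equation}
Its characteristic polynomial is $(F_1^2-d_1K)(F_2^2-d_2K)-\sigma d_1d_2K^2$. This is positive at $\lambda=0$ and for large $|\lambda|$, and negative at $\lambda=\pm(d_2K)^{1/2}$. Together with $M(-q)=-M(q)$, this proves the statement about the eigenvalues.

Set $\lambda=s$ and solve for $K$. With $y=(d_2/d_1)^{1/2}F_1/s$ and $\hat\sigma=2\sigma-1\in[0,1)$,
\[
K=Q_\pm(q_x)=\frac{s^2(y^2+1\pm h)}{2d_2(1-\sigma)},\qquad h=(y^4+2\hat\sigma y^2+1)^{1/2},\qquad h_{yy}=\frac{2(y^2+\hat\sigma)}{h}+\frac{4y^2(1-\hat\sigma^2)}{h^3}.
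\]
Since $h\ge y^2+\hat\sigma$ and $h^3\ge2y^2$, we have $0\le h_{yy}\le4$. Therefore $Q_\pm''\le3U^2/(d_1(1-\sigma))<2$. The functions $|q|^2-Q_\pm(q_x)$ are thus uniformly convex, and they are negative at $q=0$. Their zero sets are two disjoint closed curves of positive curvature, and these are the curves $\lambda_j=s$. The radius of curvature is $k+k''$. The inequality $k_1/s_1<k_2/s_2$ follows from $\lambda_1>\lambda_2$.

Let $\phi$ be continuous and piecewise linear, with $\phi(0)=0$ and $\eta_i=d_i\phi_{iz}$. At $q=p$, $\lambda=s$, the first equation in (\ref{eig}) gives $a_i=-F_i\phi_{iz}/K$. The other two are then equivalent to the surface and jump conditions of (\ref{modal}). If $\eta_2=0$, then $V=0$. So we may normalise by $\phi(d)=1$, which makes $\psi$ smooth and periodic.

Write $S_0\psi=(P_1,P_2,m_1,m_2)$. The equation $J(p)S_0\psi=s\psi$ says that $P_i=s\rho_ia_i$ and $p\cdot m_i=s\rho_i\eta_i$. Also, $w=F\phi$ for $V=\psi$, $q=p$. Therefore
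\[
\psi\cdot S_0\psi=2s\sum\rho_i\eta_ia_i=-\frac{\mu_1}{K},\qquad\psi\cdot N(\psi)=3H_3(\psi)=-\frac{\mu_2}{2K},\qquad\psi\cdot S_2(p)\psi=-\frac{\mu_3}{K}>0 .
\]
Since $J(p)$ is symmetric, $\ell\cdot J(p)X=s\,\psi\cdot X/(\psi\cdot S_0\psi)$ for every $X$. This gives (\ref{coef}). \qed

\section{Linear ring waves}
We prove Lemma \ref{L3}. Write $x=\varrho\,y(\theta)$ with $\varrho=rk$ and $y=e_r/k$, and put $f^t=\chi(\xi/st)f$. Then
\[
\widehat{\PP_tf}(q)=\int\varrho^{1/2}\int_0^{2\pi}e^{-i\varrho q\cdot y(\theta)}f^t(\varrho-st,\theta)\,k^{-2}\dd\theta\dd\varrho .
\]
We have $p\cdot y=1$, $p\cdot y'=0$ and $p\cdot y''=-(k+k'')/k$. The phase therefore has two stationary points, given by $q=\kappa p(\theta)$. At each, its value is $-\kappa\varrho$ and its second derivative is $\kappa\varrho(k+k'')/k\neq0$.

By stationary phase \cite[Theorem 7.7.5]{Hormander}, the inner integral equals
\[
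\sum_{\kappa p(\theta)=q}e^{\frac{i\pi}4\operatorname{sgn}\kappa}\Big(\frac{2\pi}{|\kappa|\varrho k^3(k+k'')}\Big)^{1/2}e^{-i\kappa\varrho}f^t+O\Big(\frac{\|f^t(\varrho-st,\cdot)\|_{C^4}}{(\varrho|q|)^{1/2}(1+\varrho|q|)}\Big).
\]
For $\varrho|q|\le1$ this estimate is trivial. After integration in $\varrho$, the sum gives exactly $\widehat{\E_tf^t}$. The $C^4$ norm is integrable in $\xi$, because $\langle\xi\rangle^{-3/4}\in L^2$. So the difference $\Delta[f]=\E_tf^t-\PP_tf$ satisfies
\[
|\hat\Delta(q)|\le C|q|^{-1/2}(1+t|q|)^{-1}.
\]

Split $\Delta=\Delta_<+\Delta_>$ at $|q|=t^{-1/2}$. Integrating the last bound gives
\begin{equation}
\|\Delta_<\|_{H^n}\le Ct^{-1/2},\quad\|\nabla\Delta_<\|_{H^n}\le Ct^{-1},\quad\|\Delta_<\|_{W^{n,\infty}}\le Ct^{-5/4},\quad\|\Delta_>\|_{L^2}\le Ct^{-3/4}. \label{split}
\end{equation}
A spatial derivative which falls on $\chi$, $\varrho^{-1/2}$ or $\theta$ gains a factor $t^{-1}$. Hence $\partial^\gamma\Delta[f]=\Delta[p^\gamma\partial_\xi^{|\gamma|}f]+O(t^{-1})$ in $L^2$, and the bound for $\Delta_>$ holds in every $H^n$. By (\ref{rules}) and the weight in $\Y$, we also have $\|\E_t(f-f^t)\|_{H^n}\le Ct^{-3/4}$. Thus
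\begin{equation}
\E_tf-\PP_tf=\Delta_<+O(t^{-3/4})\quad\text{in every }H^n. \label{dec}
\end{equation}
Since $\PP_tf$ is $O(1)$ in $H^n$ and $O(t^{-1/2})$ in $W^{n,\infty}$, this proves (\ref{far}).

For the products, write $\E_tf\,\E_tg-\PP_tf\,\PP_tg=(\E_tf-\PP_tf)\E_tg+\PP_tf(\E_tg-\PP_tg)$ and use (\ref{dec}). We estimate $\Delta_<$ in $W^{n,\infty}$ and its cofactor in $H^n$, and the remainder in $H^n$ and its cofactor in $W^{n,\infty}$. The result is $O(t^{-5/4})$ in $H^n$, whether or not the modes are equal.

For different modes, $\PP_t^1f\,\PP^2_tg=0$. For equal modes,
\[
\PP_tf\,\PP_tg-(st)^{-1/2}\PP_t(fg)=\big[\chi(\xi/st)(st+\xi)^{-1/2}-(st)^{-1/2}\big]\PP_t(fg).
\]
For $|\xi|\le st/2$, the bracket and its derivatives are $O(t^{-3/2}\langle\xi\rangle)=O(t^{-5/4}\langle\xi\rangle^{3/4})$. So this difference is $O(t^{-5/4})$ in $H^n$. Finally, $t^{-1/2}\nabla(\E_t-\PP_t)(fg)=O(t^{-5/4})$ in $H^n$, by (\ref{split}) and (\ref{dec}). This proves (\ref{prod}). \qed

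\section{Energy estimates}
\subsection{The amplitude equation}
We prove Lemma \ref{L2}. In the variable $2R^{1/2}$, equation (\ref{B}) has smooth coefficients. The usual energy method for the KdV equation \cite{BonaSmith} gives
\[
\partial_R\|B\|_{H^m}\le CR^{-1/2}\|B_\xi\|_{L^\infty}\|B\|_{H^m},\qquad m\ge2 .
\]
It yields a unique smooth solution on an interval $[0,R_1]$ independent of $\theta$. This solution continues as long as its $H^2$ norm is bounded.

The $L^2$ norm is conserved. For $R\ge R_1$, put $g=\alpha\beta^{-1}R^{-1/2}$ and
\[
I_1=\int\big(B_\xi^2-\tfrac13gB^3\big)\dd\xi,\qquad I_2=\int\big(B_{\xi\xi}^2-\tfrac53gBB_\xi^2+\tfrac5{36}g^2B^4\big)\dd\xi .
\]
For constant $g$ these are KdV invariants, so $\mathrm dI_i/\mathrm dR=g_R\,\partial_gI_i$. Since $|\int B^3\dd\xi|\le C\|B_\xi\|_{L^2}^{1/2}$, Gronwall's inequality for $I_1$ bounds the $H^1$ norm on $[R_1,R_*]$. Then $\mathrm dI_2/\mathrm dR$ is bounded, and hence so are all Sobolev norms.

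Difference quotients in $\theta$, and then the derivatives $Y=\partial_\theta^lB$, satisfy linear equations
\[
Y_R+\alpha R^{-1/2}(BY)_\xi+\beta Y_{\xi\xi\xi}=\text{terms with fewer $\theta$-derivatives}.
\]
By induction the right-hand sides lie in $L^1_RH^m_\xi$ for all $m$. So all derivatives $\partial_\xi^i\partial_\theta^lB$ are bounded in $L^2_\xi\cap L_\xi^\infty$.

For the weights, let $Y=\partial_\xi^i\partial_\theta^lB$ and $\Omega=Y_R+\beta Y_{\xi\xi\xi}$. Then $\Omega$ is a combination, with bounded coefficients, of the terms
\[
\partial_\xi^{i+3}\partial_\theta^{l'}B\quad(l'<l),\qquad R^{-1/2}\,\partial_\xi^{i_1}\partial_\theta^{l_1}B\;\partial_\xi^{i_2}\partial_\theta^{l_2}B\quad(i_1\le i,\ l_1\le l).
\]
Take the bounded weight $h=\langle\xi\rangle^\nu\langle\iota\xi\rangle^{-\nu}$, $0<\iota\le1$. It satisfies $|h'|+|h'''|\le C\langle\xi\rangle^{\nu-1}$ uniformly in $\iota$, and
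\[
\partial_R\int hY^2\dd\xi=\int\big(-3\beta h'Y_\xi^2+\beta h'''Y^2+2hY\Omega\big)\dd\xi .
\]
In each product in $\Omega$ we put the weight on the first factor and bound the second in $L^\infty$.

For $\nu=1$, the terms with $h'$ and $h'''$ are already bounded. Gronwall's inequality and induction on $(l,i)$, in lexicographic order, then bound $\int hY^2\dd\xi$ for all $i,l$, and we let $\iota\to0$. These bounds control the terms with $h'$ and $h'''$ when $\nu=3/2$, so the argument can be repeated. Each step uses finitely many norms of $B^0$. The parameter $a$ is treated exactly like $\theta$. \qed

\subsection{The two-layer system}
We prove Lemma \ref{L4}. Let $X=V-Z$ and $\mathcal S=S(\delta D)+\delta N'(V)$. The operator $\mathcal S$ is symmetric. It is uniformly bounded and positive on $L^2$ while $\delta\|V\|_{L^\infty}$ is small. For $|\gamma|\le n$,
\begin{gather*}
\partial_t\partial^\gamma X+J(\nabla)\mathcal S\,\partial^\gamma X=-\delta J(\nabla)\Theta_\gamma-\partial^\gamma\operatorname{Res}Z,\\
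\Theta_\gamma=\partial^\gamma\big[N'(Z)X+N(X)\big]-N'(V)\partial^\gamma X .
\end{gather*}
Here $\Theta_0=-N(X)$, and for $\gamma\ne0$ the terms containing $\partial^\gamma X$ cancel. The Leibniz rule and the Gagliardo--Nirenberg inequality give
\[
\|\nabla\Theta_\gamma\|_{L^2}\le C\big(\|Z\|_{W^{n+1,\infty}}+\|\nabla X\|_{L^\infty}\big)\|X\|_{H^n}.
\]
By (\ref{sys}) and (\ref{S}), $\|V_t\|_{L^\infty}\le C\|\nabla V\|_{L^\infty}+C\eps\|V\|_{H^5}$. Let $I^2=\sum_{|\gamma|\le n}(\partial^\gamma X,\mathcal S\partial^\gamma X)_{L^2}$, which is equivalent to $\|X\|_{H^n}^2$. Since $J(\nabla)$ is skew-symmetric,
\begin{equation}
I_t\le C\delta\big(\|Z\|_{W^{n+1,\infty}}+\|\nabla X\|_{L^\infty}+\eps\|V\|_{H^5}\big)I+C\|\operatorname{Res}Z\|_{H^n}. \label{en}
\end{equation}

For $Z=0$ this reads $I_t\le C\delta\|V\|_{H^5}I$, for every $n$. It is unchanged if $J(\nabla)$ is composed with a symmetric mollifier. The standard construction for symmetrisable systems \cite{Majda} therefore gives a unique smooth solution on an interval $[0,c/\delta]$, with Sobolev norms bounded uniformly in $\eps$. The solution continues while $\|V\|_{H^5}$ is bounded and $\delta\|V\|_{L^\infty}$ is small.

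Now let $Z$ be as in the lemma. As long as $\|X\|_{H^n}\le\delta$, the coefficient of $I$ in (\ref{en}) is at most $C(\delta t^{-1/2}+\eps)$. Its integral over $[t_1,T/\eps]$ is at most $C(T^{1/2}+T)$. Gronwall's inequality gives $\|X\|_{H^n}\le\Lambda\Xi\le\delta/2$, with $\Lambda$ independent of $t_1$ and $\eps$. By continuity, this bound persists up to $T/\eps$. \qed

\end{document}
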